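# Divergence and the distortion of normal and confined subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran proved that the divergence of a finitely generated group is dominated by the distortion of any infinite, finitely generated normal subgroup of infinite index. We strengthen this in two ways. For normal subgroups, we replace distortion by a smaller function that is always at most exponential. We also extend the original inequality to confined and commensurated subgroups. We then measure the gap between divergence and distortion in right-angled Artin groups. Every finitely generated normal subgroup of such a group has polynomially bounded distortion, and generalized Bestvina–Brady subgroups realize every $n^k$ as well as $n\log n$. This disproves a conjecture of Tran.

## 1. Introduction

Let $H\le G$ have finite symmetric generating sets $T$ and $S$, respectively. Write $|g|$ for $S$-length and $B(g,r)$ for the open ball in the Cayley graph of $G$. The distortion of $H$ is
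$$\operatorname{Dist}(n)=\max\{|h|_T: h\in H,\ |h|\le n\}.$$
Let $\operatorname{Div}(r)$ be the least $D\le\infty$ such that any two elements of length $r$ are joined by a path of length at most $D$ avoiding $B(1,r/2)$. An upper bound for this function bounds Gersten's divergence, as used in [T].

We write $f\preceq g$ if $f(n)\le Cg(Cn)+Cn$ for some $C$, and $f\simeq g$ if $f\preceq g\preceq f$.

### Previous results

Tran's main theorem [T, Theorem 1.1] says that $\operatorname{Div}\preceq\operatorname{Dist}$ when $H$ is infinite, normal and of infinite index. Gersten [G] had proved this when $G/H\cong\mathbb Z$. I know of no stronger general comparison between these functions. Linear divergence is known by other methods for groups that are not virtually cyclic and have a central element of infinite order [DS, DMS], and for Thompson's groups [GS].

In right-angled Artin groups, Tran [T] proved a quadratic distortion bound for finitely generated kernels of maps to $\mathbb Z$ and for "strong" generalized Bestvina–Brady subgroups. His paper ends with the conjecture that every finitely generated generalized Bestvina–Brady subgroup has linear or quadratic distortion. Dison [D, Theorem 11.7] proved a quadratic bound for kernels of maps from direct products to $\mathbb Z^d$ that are onto on each factor. For an arbitrary finitely generated kernel of a map onto $\mathbb Z^d$, the best bound I know is the exponential one given by [BFP].

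### New results

For normal $H$, define the *conjugation growth*
$$W(n)=\max\{|g^{-1}hg|_T:\ g\in G,\ h\in H,\ |g|\le n,\ |h|_T\le n\}.$$

**Theorem A.** *Let $H$ be an infinite, finitely generated normal subgroup of infinite index in a finitely generated group $G$, and take $T\subseteq S$. Then*
$$\operatorname{Div}(r)\le 4W(23r)+106r.$$
*Moreover, $W(n)\le\operatorname{Dist}(3n)$ and $W(n)\le nC^n$ for some $C$.*

This contains Tran's theorem and is strictly stronger. If $H$ is central, then $W(n)=n$, however distorted $H$ is. In all cases the divergence is at most exponential, even if $G$ is not finitely presented and the distortion has no recursive bound.

Recall that $N\le G$ is *commensurated* if $N\cap gNg^{-1}$ has finite index in $N$ for every $g$. A subgroup is *confined* by a finite set $P\subset G\setminus\{1\}$ if each of its conjugates meets $P$.

**Theorem B.** *Let $H$ be a finitely generated subgroup of infinite index in a finitely generated group $G$. Then $\operatorname{Div}\preceq\operatorname{Dist}$ in each of the following cases.*

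1. *$H$ contains a commensurated subgroup of $G$ that is not locally finite. This subgroup need not be finitely generated.*
2. *$H$ is confined by a finite set of elements of infinite order.*

Case 1 again contains Tran's theorem. Case 2 covers all confined $H$ when $G$ is torsion-free. It also covers finitely generated point stabilizers of infinite index in any action where two infinite-order elements have disjoint supports. It therefore applies to simple groups. For example, Thompson's group $\mathbf F$ is an undistorted point stabilizer in $\mathbf T$ [BCST], so the Golan–Sapir theorem that $\mathbf T$ has linear divergence follows at once.

A right-angled Artin group $A_\Gamma$ on a connected graph with at least two vertices has at most quadratic divergence [BC]. Hence the inequality $\operatorname{Div}\preceq\operatorname{Dist}$ cannot detect more than quadratic distortion there. The remaining results go beyond this limit.

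**Theorem C.** *Every finitely generated normal subgroup of a right-angled Artin group has polynomially bounded distortion. There is no uniform bound on the degree, even for quotient $\mathbb Z^2$: if $\Gamma$ is a cycle of length $m\ge4$, some epimorphism $A_\Gamma\to\mathbb Z^2$ has finitely generated kernel with $\operatorname{Dist}\succeq n^{m-2}$.*

Now colour the vertices of $\Gamma$ by a surjection $c$ onto $[d]=\{1,\dots,d\}$, and define $\phi:A_\Gamma\to\mathbb Z^d$ by $\phi(s)=e_{c(s)}$. The kernel is Tran's *generalized Bestvina–Brady subgroup*. We use the following notation.

- The star $\operatorname{st}(s)$ consists of $s$ and its neighbours.
- A *factor* is the vertex set of a component of the complement graph. Vertices in different factors commute.
- For nonempty $J\subseteq[d]$, the graph $\Gamma[J]$ consists of the vertices with colour in $J$ and those edges between them whose ends have **different** colours.
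- $J$ is *obstructed* if there is a factor $\Lambda$ such that each component of $\Gamma[J]$ is disjoint from $\operatorname{st}(s)$ for some $s\in\Lambda$.

**Theorem D.** *Let $H$ be a nontrivial finitely generated generalized Bestvina–Brady subgroup, and put*
$$\kappa=\max\{|J|:\Gamma[J]\text{ is disconnected}\}.$$

1. *$n^\kappa\preceq\operatorname{Dist}\preceq n^{\kappa+1}$.*
2. *If $J$ is obstructed, then $\operatorname{Dist}\succeq n^{|J|+1}$.*
3. *If $\kappa=d$, then $\operatorname{Dist}\simeq n^{d+1}$ when $[d]$ is obstructed, and $\operatorname{Dist}\simeq n^d$ otherwise.*

**Theorem E.** *For every $d\ge1$, both $n^d$ and $n^{d+1}$ are distortion functions of generalized Bestvina–Brady subgroups with quotient $\mathbb Z^d$. For $d=3$, so is $n\log n$.*

Thus Tran's conjecture is false, and the optimal general upper bound for these subgroups is $n^{d+1}$. We do not determine the exact distortion for every coloured graph with $\kappa<d$. The $n\log n$ example shows that it can lie strictly between the bounds in Theorem D(1).

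## 2. Divergence

In this section $T\subseteq S$, and $r$ is a positive integer. When $H$ is infinite, $\operatorname{Dist}(n)\ge n$.

**Lemma 2.1.** *Let $G$ be infinite and $|x|=r$.*

1. *Some geodesic ray from $x$ avoids $B(1,r/2)$.*
2. *If $H$ has infinite index, there is a path of length at most $6r$, avoiding $B(1,r/2)$, from $x$ to an element $x'$ with $x'H\cap B(1,r)=\varnothing$. In particular $|x'|\le7r$.*

*Proof.* Take a bi-infinite geodesic through $x$. If both halves met $B(1,r/2)$, at distances $a$ and $b$ from $x$, we would have $a,b>r/2$ and $a+b<r$. This proves (1).

Follow such a ray for $3r+1$ steps to a point $y$, so that $|y|\ge2r+1$. Let $V_j=\{gH:|g|\le j\}$. Since $G/H$ is infinite, these finite sets increase strictly with $j$. By cardinality, $yV_{r+1}\not\subseteq V_r$. Choose $w$ with $|w|\le r+1$ and $ywH\notin V_r$, and put $x'=yw$. A geodesic from $y$ to $x'$ avoids $B(1,r)$. The total length is at most $4r+2\le6r$. ∎

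### Proof of Theorem A

In the definition of $W(n)$ we have $|g^{-1}hg|\le3n$. Also, conjugation by a generator multiplies $T$-length by at most a constant. This gives the two bounds on $W$.

The function $\lambda(L)=\max\{|h|:|h|_T\le L\}$ starts at $0$, is unbounded, and increases by at most $1$ at each step. Choose $L$ with $\lambda(L)=8r$, and then $h\in H$ with $|h|_T\le L$ and $|h|=8r$. Note that $L\ge8r$. We join an arbitrary $x$ of length $r$ to $h$ outside $B(1,r/2)$.

First move to the point $x'$ of Lemma 2.1(2). Give $G/H$ the image generating set, so that $|\bar g|=d(1,gH)$. Then $r\le|\bar x'|\le7r$. By Lemma 2.1(1) in $G/H$, some geodesic of length $16r$ from $\bar x'$ avoids the ball of radius $r/2$. Lift it to a path $\beta$ from $x'$ to a point $z$. Then
$$|z|\le23r,\qquad d(1,zH)\ge9r.$$
The paths $\beta$ and $h\beta$ have the same image in $G/H$, so both avoid $B(1,r/2)$.

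Next we join $z$ to $hz=zk$, where $k=z^{-1}hz$. The element $h$ is a product of $\lceil L/(8r)\rceil\le L/(4r)$ elements of $T$-length at most $8r$. Hence
$$|k|_T\le L\cdot\frac{W(23r)}{4r}.$$
So $k$ is a product of $\lceil W(23r)/(4r)\rceil$ elements of $T$-length at most $L$. By the choice of $L$, each of these has $S$-length at most $8r$. Writing them as $S$-geodesics gives a path from $z$ to $hz$ of length at most $2W(23r)+8r$. It stays within $8r$ of $zH$, so it avoids $B(1,r)$.

Finally, follow $h\beta$ backwards to $hx'$, and take a geodesic from $hx'$ to $h$. This geodesic has length at most $7r$, so it avoids $B(1,r)$.

The whole path has length at most
$$6r+16r+(2W(23r)+8r)+16r+7r=2W(23r)+53r.$$
Concatenating two such paths proves the theorem. ∎

### Proof of Theorem B

Both cases imply the following condition.

$(*)$ *There are a constant $C$ and infinite finitely generated subgroups $K_1,\dots,K_m\le G$ such that, for each $g\in G$, some $K_a$ lies in the $C(|g|+1)$-neighbourhood of $gH$.*

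In case 1, let $N\le H$ be the commensurated subgroup, and let $K_1\le N$ be infinite and finitely generated. For $s\in S$, finitely many right cosets of $N\cap sNs^{-1}$ cover $N$. So $N$ lies within a constant $C$ of $sN$. Translating along a geodesic word for $g$ shows that $N$ lies within $C|g|$ of $gN\subseteq gH$.

In case 2, take the subgroups $\langle p\rangle$ for $p\in P$. If $p\in gHg^{-1}$, then $p^jg\in gH$ and $d(p^j,p^jg)=|g|$ for all $j$.

We now assume only $(*)$ and $[G:H]=\infty$. Taking $g=1$ shows that $H$ is infinite. Put $R=(5m+2)r$. Call a path *short* if its length is at most $A\operatorname{Dist}(Ar)$, for a constant $A$ independent of $r$ and of the points considered.

**Step 1.** *Among any $m+1$ elements with lengths in $[3R,5R]$, two are joined by a short path avoiding $B(1,R)$.*

Along a geodesic ray in a Cayley graph of $K_a$, the $S$-lengths tend to infinity with bounded jumps. So we can fix $k_a\in K_a$ with $|k_a|\ge(36C+1)R$ and $|k_a|=O(R)$.

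Let $3R\le|z|\le5R$. Lemma 2.1 gives a short path outside $B(1,R)$ from $z$ to a point $z'$ such that $|z'|\le35R$ and $z'H$ avoids $B(1,R)$. By $(*)$, there are $a$ and $u\in H$ with $d(k_a,z'u)\le36CR$. Then $|u|=O(R)$, so a short path inside $z'H$ joins $z'$ to $z'u$. A geodesic from $z'u$ to $k_a$ also avoids $B(1,R)$.

Thus each such $z$ is joined to one of $k_1,\dots,k_m$, and the pigeonhole principle applies.

**Step 2.** We now use a quantitative form of Hopf's translation argument for the number of ends.

Since $H$ has infinite index, there is $w$ with $|w|=d(w,H)=r$. It suffices to join each $x$ of length $r$ to $w^{-1}$ by a short path avoiding $B(1,r/2)$.

Choose $h_0,\dots,h_m\in H$ with $|h_i|=5ir$. Put $o_i=h_iw$ and $B_i=B(o_i,r/2)$. Then
$$B_i\subseteq B(1,R),\qquad B_i\cap H=\varnothing,\qquad d(o_i,o_j)\ge3r\quad(i\ne j).$$
This gives the following fact.

$(\dagger)$ *If $i\ne j$, every vertex within $r$ of $o_j$ is joined to $h_i$ by a short path avoiding $B_i$.*

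Indeed, go geodesically to $o_j$, then geodesically to $h_j$, and then inside $H$ to $h_i$.

By Lemma 2.1(1), there is a geodesic $\gamma$ of length $4R$ from $x$ to a point $z$, avoiding $B(1,r/2)$. Since $|o_ix|\le R$, we have $3R\le|o_iz|\le5R$. Step 1 gives $i\ne j$ and a short path $\eta$ from $o_iz$ to $o_jz$ avoiding $B(1,R)$. There are two cases.

- If $o_j\gamma$ meets $B_i$, follow it from $o_jx$ to a vertex of $B_i$, and apply $(\dagger)$ with $i$ and $j$ exchanged. This joins $o_jx$ to $h_j$ outside $B_j$.
- Otherwise, follow $o_i\gamma$, then $\eta$, then $o_j\gamma$ backwards, and apply $(\dagger)$ to $o_jx$. This joins $o_ix$ to $h_i$ outside $B_i$.

Translating by $o_j^{-1}$ or $o_i^{-1}$, respectively, gives the required short path from $x$ to $w^{-1}$. ∎

## 3. Normal subgroups of right-angled Artin groups

From now on $G=A_\Gamma$, lengths $|g|$ refer to the vertex generators, and $T$ is any finite generating set of $H$. A set of vertices is *dominating* if it meets every star. We use two results from the literature.

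**(F1)** [BNS, MV] The kernel of an epimorphism $\phi:A_\Gamma\to\mathbb Z^d$ is finitely generated if and only if, for each nonzero homomorphism $\chi:\mathbb Z^d\to\mathbb R$, the vertices $s$ with $\chi\phi(s)\ne0$ span a connected dominating subgraph.

**(F2)** [CL] If a finitely generated normal subgroup of $A_\Gamma$ meets the subgroup generated by each factor nontrivially, then the quotient is finite-by-abelian.

### The upper bound in Theorem C

**Reduction to kernels.** Write $G=Z\times G'$, where $Z$ is free abelian and $G'$ is a product of centreless, directly indecomposable right-angled Artin groups $G_i$. If $H\cap G_i=1$, then $H$ centralizes $G_i$, so it projects trivially to $G_i$. We may discard such factors.

Let $H'$ be the projection of $H$ to $G'$. Choose $Z'\le Z$ such that $(H\cap Z)\times Z'$ has finite index in $Z$. Then $H\times Z'$ has finite index in $HZ=Z\times H'$, so $H$ is undistorted in $Z\times H'$. It therefore suffices to treat $H'\le G'$. By (F2), $H'$ has finite index in the kernel of a map onto a free abelian group.

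So assume that $H=\ker\phi$ with $\phi:G\to\mathbb Z^d$ onto. Let $\delta$ be the endomorphism of $G$ that squares every vertex. Then $\phi\delta=2\phi$, so $\delta(H)\subseteq H$. We use $\delta$ much as scaling maps are used for fillings in nilpotent groups [Y].

**Lemma 3.1.** *Let $U\subset G$ be a finite set containing $1$, and let $E_k=U\,\delta(U)\cdots\delta^{k-1}(U)$. There is $C$ such that $|gg'^{-1}|_T\le C^{k+1}$ whenever $g,g'\in E_k$ and $\phi(g)=\phi(g')$.*

*Proof.* Let $b=\max_{u\in U}\|\phi(u)\|$. Choose a finite set $X\subset G$ containing $1$ with $\phi(X)=\{v\in\mathbb Z^d:\|v\|\le2b\}$. Put $E_0=\{1\}$. Let $a_k$ be the largest $T$-length of an element $fgg'^{-1}\in H$ with $f\in X$ and $g,g'\in E_k$.

For such an element with $k\ge1$, write $g=u\delta(g_1)$ and $g'=u'\delta(g_1')$, where $u,u'\in U$ and $g_1,g_1'\in E_{k-1}$. Then
$$2(\phi(g_1')-\phi(g_1))=\phi(f)+\phi(u)-\phi(u')$$
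has norm at most $4b$. So some $f_1\in X$ satisfies $f_1g_1g_1'^{-1}\in H$. Now
$$fgg'^{-1}=\big(fu\,\delta(f_1)^{-1}u'^{-1}\big)\cdot u'\,\delta(f_1g_1g_1'^{-1})\,u'^{-1}.$$
The first factor lies in a fixed finite subset of $H$. The maps $h\mapsto u'\delta(h)u'^{-1}$ are finitely many endomorphisms of $H$, so they are uniformly Lipschitz. Hence $a_k\le C'+C'a_{k-1}$ for a constant $C'$, and the lemma follows. ∎

By (F1), no nonzero $\chi$ vanishes on $\phi(\operatorname{st}(s))$. So $\phi(\operatorname{st}(s))$ generates a finite-index subgroup of $\mathbb Z^d$. Hence there is a finite set $Q\subset G$ containing $1$ such that, for each vertex $s$, each $x\in\mathbb Z^d$ can be written
$$x=\phi(q)+\sum_{t\in\operatorname{st}(s)}m_t\phi(t),\qquad q\in Q,\quad m_t=O(\|x\|+1).$$
Fix an order on the vertices. Let $U$ consist of all products $qs^{\epsilon}\prod_t t^{\epsilon_t}$ with $q\in Q$, $s$ a vertex, and all exponents in $\{0,\pm1\}$.

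Suppose $\|x\|=O(n)$. For a fixed $k=\log_2n+O(1)$, write $m_t=\sum_{j<k}\epsilon_{t,j}2^j$ with $\epsilon_{t,j}\in\{0,\pm1\}$, and put
$$g=q\prod_{j=0}^{k-1}\delta^j\Big(\prod_{t\in\operatorname{st}(s)}t^{\epsilon_{t,j}}\Big).$$
Then $\phi(g)=x$. Since $s$ commutes with $q^{-1}g$, the elements $g$ and $gs^{\pm1}$ all lie in $E_k$.

Let $h=y_1\cdots y_n\in H$, where each $y_i$ is a vertex or its inverse. By the construction above, choose $g_i$ with $\phi(g_i)=\phi(y_1\cdots y_{i-1})$ and $g_i,g_iy_i\in E_k$. Then
$$h=g_1^{-1}\,(g_1y_1g_2^{-1})\cdots(g_{n-1}y_{n-1}g_n^{-1})\,(g_ny_n).$$
Since $1\in E_k$, Lemma 3.1 applies to all $n+1$ factors. Thus $|h|_T\le(n+1)C^{k+1}$, which is polynomially bounded in $n$. ∎

### A source of lower bounds

The next lemma is a discrete Stokes formula, in the spirit of Fox calculus. For a function $F$ on $\mathbb Z^d$, put $\Delta_sF(x)=F(x+\phi(s))-F(x)$.

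**Lemma 3.2.** *Let $H=\ker\phi$ be finitely generated, and let $E$ be a normed space. Suppose that functions $F_s:\mathbb Z^d\to E$, one for each vertex, satisfy $\Delta_s\Delta_t(F_s-F_t)=0$ for all adjacent $s,t$. Then there is $\omega:G\to E$ with*
$$\omega(1)=0,\qquad \omega(gs)-\omega(g)=\Delta_sF_s(\phi(g)).$$
*For $h\in H$ and $g\in G$, we have $\omega(hg)=\omega(h)+\omega(g)$. In particular $\|\omega(h)\|=O(|h|_T)$.*

*Proof.* Assign the value $\Delta_sF_s(\phi(g))$ to the oriented edge from $g$ to $gs$. The sum around a commutation square is a value of $\pm\Delta_s\Delta_t(F_s-F_t)$, so it vanishes. Hence sums along paths depend only on the endpoints, and this defines $\omega$. The edge values are invariant under left translation by $H$, which gives the last assertions. ∎

### The lower bound in Theorem C

Let the cycle have vertices $s_0,\dots,s_{m-1}$, and put $\phi(s_i)=(1,i)$. A nonzero $\chi$ kills at most one vertex, so the kernel is finitely generated by (F1).

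Put $k=m-2$ and
$$F_{s_i}(x)=\sum_{j=0}^{i}(-1)^j\binom{m-1}{j}(x_2-jx_1)^k.$$
Then $F_{s_{m-1}}=0$, since up to sign it is an $(m-1)$-st finite difference of a polynomial of degree at most $m-2$ in $j$. So for every $i$ modulo $m$, the difference $F_{s_i}-F_{s_{i-1}}$ is a multiple of $(x_2-ix_1)^k$, where $0\le i<m$. This is killed by $\Delta_{s_i}$, so Lemma 3.2 applies.

Take $s=s_{m-1}$ and $t=s_1$. The $s$-edges contribute nothing to $\omega$, and each $t$-edge contributes the change in $x_2^k$. Hence
$$\omega(s^nt^ns^{-n}t^{-n})=n^k\big(m^k-(m-1)^k-1\big).$$
The coefficient is nonzero because $k\ge2$. Thus $\operatorname{Dist}\succeq n^{m-2}$. ∎

## 4. Proof of Theorem D

By (F1), a generalized Bestvina–Brady subgroup is finitely generated exactly when each colour class spans a connected dominating subgraph. In particular, each star contains every colour.

If all colour classes were single vertices, then $\Gamma$ would be complete and $H$ trivial. So $\kappa$ is defined and is at least $1$.

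### Frames

For $K\subseteq[d]$, a *$K$-frame* is a sequence $\sigma=(s_1,\dots,s_{|K|})$ containing one vertex of each colour in $K$, in any order. For $x\in\mathbb Z^d$, put
$$p_\sigma(x)=s_1^{x_{c(s_1)}}\cdots s_{|K|}^{x_{c(s_{|K|})}}.$$
Let $\kappa(K)$ be the largest size of a set $J\subseteq K$ with $\Gamma[J]$ disconnected, or $0$ if there is none. For $K\ne\varnothing$, put $\kappa^-(K)=\max_{k\in K}\kappa(K\setminus\{k\})$. Then $\kappa^-(K)\le\min(\kappa(K),|K|-1)$.

For elements depending on $x$ with $\|x\|_\infty\le n$, write $g\approx_a g'$ if $gg'^{-1}\in H$ and $|gg'^{-1}|_T=O(n^a)$. This relation is symmetric and transitive. It is preserved by right multiplication by arbitrary elements. It is also preserved by left multiplication by a fixed element, since automorphisms of $H$ are Lipschitz.

**Lemma 4.1.** *Let $\sigma,\tau$ be $K$-frames, and let $u\in G$ be fixed. Then*

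(a) $p_\sigma(x)\approx_{\kappa(K)}p_\tau(x)$;

(b) $p_\sigma(x)u\approx_{\kappa(K)}up_\sigma(x)$.

*For $K\neq\varnothing$, the exponent improves to $\kappa^-(K)$ in the following cases:*

(a′) *in* (a), *if the last vertices of $\sigma$ and $\tau$ lie in the same component of $\Gamma[K]$;*

(b′) *in* (b), *if $u$ is a vertex and the last vertex of $\sigma$ lies in $\operatorname{st}(u)$.*

*Proof.* We use induction on $|K|$. The case $K=\varnothing$ is trivial.

*(a′).* If the last vertices agree, cancel the last powers and apply (a) inductively. If $s,t$ are adjacent in $\Gamma[K]$, then frames $(\dots,s,t)$ and $(\dots,t,s)$ with the same beginning give the same element. Combine these two observations along a path in $\Gamma[K]$.

*(b′).* Write $p_\sigma(x)=qs^j$, where $s$ is the last vertex. Then, by (b) inductively,
$$qs^ju=qus^j\approx_{\kappa^-(K)}uqs^j.$$

*(a).* If $\Gamma[K]$ is connected, use (a′). Otherwise $\kappa(K)=|K|$. The full subgraph of $\Gamma$ on the colours in $K$ is connected, because each colour class is connected and dominating. By (a′), it therefore suffices to compare $qs^j$ with $qt^j$, where $s,t$ are adjacent vertices of the same colour, $|j|\le n$, and $q$ comes from a frame on the other colours of $K$.

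Put $v=st^{-1}\in H$. By (b) inductively, $|qvq^{-1}|_T=O(n^{|K|-1})$. So
$$(qs^j)(qt^j)^{-1}=(qvq^{-1})^j$$
has $T$-length $O(n^{|K|})$.

*(b).* For a vertex $u$, use (a) to pass to a frame ending in $\operatorname{st}(u)$, and apply (b′). The set of $u$ satisfying (b) is closed under products and inverses, by the invariance properties of $\approx$. So it is all of $G$. ∎

### Upper bounds

Use $[d]$-frames, so that $\phi(p_\sigma(x))=x$. If $\tau$ ends in $s$, then $p_\tau(x)s=p_\tau(x+\phi(s))$. By (a), every frame $\sigma$ and vertex $s$ satisfy
$$p_\sigma(x)s\approx_\kappa p_\sigma(x+\phi(s)).\tag{1}$$
Let $h=y_1\cdots y_n\in H$ be a word in the vertices and their inverses, and put $x^{(i)}=\phi(y_1\cdots y_i)$. Then
$$h=\prod_{i=1}^n p_\sigma(x^{(i-1)})\,y_i\,p_\sigma(x^{(i)})^{-1}.\tag{2}$$
By (1), $|h|_T=O(n^{\kappa+1})$. This is the upper bound in part 1.

Now suppose that $[d]$ is not obstructed. For each factor $\Lambda$, choose a component $C_\Lambda$ of $\Gamma[[d]]$ that meets $\operatorname{st}(s)$ for all $s\in\Lambda$. By domination, $C_\Lambda$ contains every colour.

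Let $\sigma$ end in $C_\Lambda$, and let $s\in\Lambda$. Choose $t\in C_\Lambda$ of the same colour as $s$, and a frame $\tau$ ending in $t$. Both $\operatorname{st}(s)$ and $\operatorname{st}(t)$ meet $C_\Lambda$. So (a′) and (b′) give, with exponent $d-1$ throughout,
$$p_\sigma(x)s\approx sp_\sigma(x)\approx tp_\sigma(x)\approx p_\tau(x)t=p_\tau(x+\phi(s))\approx p_\sigma(x+\phi(s)).$$

Reorder the word for $h$ into one block for each factor. On the block of $\Lambda$, use a frame ending in $C_\Lambda$ in (2). Each letter then costs $O(n^{d-1})$. There are boundedly many changes of frame, and each costs $O(n^d)$ by (a). Hence
$$\operatorname{Dist}\preceq n^d\quad\text{if $[d]$ is not obstructed.}\tag{3}$$

### Lower bounds

Fix a nonempty $J\subseteq[d]$, and put $P(x)=\prod_{k\in J}x_k$. Let $E$ be the real vector space with basis the components of $\Gamma[J]$, with the $\ell^1$ norm. Define $F_s(x)=P(x)[C]$ if $s$ lies in the component $C$, and $F_s=0$ if $c(s)\notin J$.

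We check the hypothesis of Lemma 3.2. Let $s,t$ be adjacent in $\Gamma$. If they are adjacent in $\Gamma[J]$, then $F_s=F_t$. Otherwise they have the same colour, or one has colour outside $J$. In both cases $\Delta_s\Delta_tP=0$.

So we obtain $\omega:G\to E$. By construction, the coordinates of $\omega(g)$ sum to $P(\phi(g))$.

**The lower bound in part 1.** Let $\sigma,\tau$ be $J$-frames ending in different components $C,C'$ of $\Gamma[J]$, and let $x=(n,\dots,n)$. Along the word $p_\sigma(x)$, the function $P\circ\phi$ vanishes until the last power begins. The same holds for $\tau$. Therefore
$$\omega\big(p_\sigma(x)p_\tau(x)^{-1}\big)=\omega(p_\sigma(x))-\omega(p_\tau(x))=n^{|J|}([C]-[C']).$$
This element of $H$ has length $O(n)$ in $G$. Hence $\operatorname{Dist}\succeq n^{|J|}$ whenever $\Gamma[J]$ is disconnected.

**Part 2.** We use the following standard facts about the CAT(0) cube complex whose 1-skeleton is the Cayley graph of $A_\Gamma$. Each hyperplane bounds two half-spaces. Its dual edges all have the same label $s$ and lie in one coset of $\langle\operatorname{st}(s)\rangle$. If all four intersections of the half-spaces of two hyperplanes are nonempty, then the hyperplanes cross and their labels are adjacent.

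Let $\Lambda$ witness that $J$ is obstructed. Then $|\Lambda|\ge2$, since the star of a one-vertex factor is all of $\Gamma$. Choose a closed walk $s_1,\dots,s_\ell$ in the complement graph that visits all of $\Lambda$, and extend it periodically. Thus consecutive vertices are distinct and non-adjacent in $\Gamma$.

Put $N=n\ell+3$. Choose $g_0$ of length $dn$ with $\phi(g_0)=(n,\dots,n)$, and let $g_i=g_0s_1\cdots s_i$ for $i\le N$. Then
$$P(\phi(g_i))\ge n^{|J|},\qquad\|\omega(g_i)-\omega(g_{i-1})\|=O(n^{|J|-1}).\tag{4}$$

Let $Y_i$ be the half-space containing $g_i$ but not $g_{i-1}$. The hyperplanes bounding $Y_i$ and $Y_{i+1}$ are distinct and do not cross. The points $g_{i-1},g_i,g_{i+1}$ occupy three of the four intersections of their half-spaces, so the fourth is empty. That is, $Y_{i+1}\subseteq Y_i$.

Since every star contains every colour, there are elements
$$h\in H\cap g_1\langle\operatorname{st}(s_1)\rangle,\qquad h'\in H\cap g_N\langle\operatorname{st}(s_N)\rangle$$
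of length $O(n)$. As $s_2\notin\operatorname{st}(s_1)$ and $s_{N-1}\notin\operatorname{st}(s_N)$, we have $h\notin Y_2$ and $h'\in Y_{N-1}$.

Take a $T$-geodesic from $h$ to $h'$, and replace each letter by a fixed word in the vertex generators. This gives an edge path $\gamma$ of length $O(|h^{-1}h'|_T)$. On $\gamma$, the map $\phi$ is bounded independently of $n$. So $\omega$ changes by $O(1)$ along each edge of $\gamma$.

For $2\le i\le N-1$, let $v_i$ be the first vertex of $\gamma$ in $Y_i$. These vertices occur in order, and $v_i\in g_i\langle\operatorname{st}(s_i)\rangle$. Put $z_i=\omega(g_i)-\omega(v_i)$. Then:

- $z_i$ is supported on the components that meet $\operatorname{st}(s_i)$;
- the coordinates of $z_i$ sum to at least $n^{|J|}-O(1)$.

Let $2\le i\le N-1-\ell$. For some component $C$, the $C$-coordinate of $z_i$ is at least $n^{|J|}/\dim E-O(1)$. Since $J$ is obstructed, there is $j$ with $i<j\le i+\ell$ and $C\cap\operatorname{st}(s_j)=\varnothing$. The $C$-coordinate of $z_j$ is then zero. By (4),
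$$\|\omega(v_j)-\omega(v_i)\|\ge \frac{n^{|J|}}{\dim E}-O(n^{|J|-1}).$$
So for large $n$, the part of $\gamma$ from $v_i$ to $v_{i+\ell}$ has length at least $\varepsilon n^{|J|}$, for a fixed $\varepsilon>0$.

Sum over $i=2,\,2+\ell,\dots,2+(n-1)\ell$. This shows that $\gamma$ has length at least $\varepsilon n^{|J|+1}$. Since $|h^{-1}h'|=O(n)$, part 2 follows.

Part 3 follows from parts 1 and 2 and the bound (3). ∎

## 5. Proof of Theorem E

### Integer powers

Let $\Gamma_{m,d}$ have vertices $(i,k)$ for $1\le i\le m$ and $k\in[d]$, where $(i,k)$ has colour $k$. Make each layer $\{i\}\times[d]$ a clique, and join $(i,k)$ to $(i+1,k)$.

The colour classes are connected and dominating. The components of $\Gamma_{m,d}[[d]]$ are the layers, so $\kappa=d$ when $m\ge2$.

For $m=2$, each layer meets every star. Theorem D(3) gives $\operatorname{Dist}\simeq n^d$.

For $m=4$, the vertices $(1,1)$ and $(4,1)$ are non-adjacent, so they lie in the same factor. Each layer misses one of their two stars. Thus $[d]$ is obstructed, and $\operatorname{Dist}\simeq n^{d+1}$.

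In particular, the triangular prism $\Gamma_{2,3}$ and the ladder $\Gamma_{4,2}$ both give cubic distortion.

### Distortion $n\log n$

Let $G=F\times M$, where $F$ is free on $a_1,a_2,a_3$ and
$$M=\langle b_{12},b_{21}\rangle*\langle b_{13},b_{31}\rangle*\langle b_{23},b_{32}\rangle\cong\mathbb Z^2*\mathbb Z^2*\mathbb Z^2.$$
This is a right-angled Artin group. Give $a_i$ and $b_{ij}$ colour $i$. Each colour class is connected and dominating, so $H$ is finitely generated. Choose $T$ to contain all the elements $a_ib_{ij}^{-1}$.

**Upper bound.** We use two observations about an element $w\in F\cap H$.

1. For $u\in F$, we have $|uwu^{-1}|_T\le|w|_T+2|u|$. To see this, replace each $a_i$ in $u$ by some $a_ib_{ij}^{-1}$, and use that $M$ centralizes $w$.
2. If $w\in\langle a_i,a_j\rangle$ with $i\ne j$, then $|w|_T\le|w|$. To see this, replace $a_i$ by $a_ib_{ij}^{-1}$ and $a_j$ by $a_jb_{ji}^{-1}$. The inserted letters commute and have exponent sums zero.

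Put $p(x)=a_1^{x_1}a_2^{x_2}a_3^{x_3}$. Three interchanges of adjacent powers turn $p(x)p(y)$ into $p(x+y)$. So the two observations give
$$|p(x)p(y)p(x+y)^{-1}|_T=O(\|x\|+\|y\|).$$

Let $D(n)$ be the maximum of $|u\,p(\phi(u))^{-1}|_T$ over $u\in F$ with $|u|\le n$. If $\phi(u)=x$ and $\phi(u')=y$, then
$$uu'p(x+y)^{-1}=\big(up(x)^{-1}\big)\cdot p(x)\big(u'p(y)^{-1}\big)p(x)^{-1}\cdot\big(p(x)p(y)p(x+y)^{-1}\big).$$
Hence $D(2n)\le2D(n)+O(n)$, and so $D(n)=O(n\log n)$.

Now let $(u,v)\in H$ have length at most $n$. Replacing each $b_{ij}$ in $v$ by $a_i^{-1}b_{ij}$ gives an element $(u',v)\in H$ of $T$-length at most $|v|$, with $|u'|\le|v|$. The remaining element $uu'^{-1}\in F\cap H$ has length at most $n$. Thus $\operatorname{Dist}(n)\le n+D(n)=O(n\log n)$.

**Lower bound.** On $\mathbb Z^3$, put
$$\rho(x)=1+|x_1-x_2|+|x_1-x_3|,\qquad f=\log\rho.$$
For neighbouring lattice points $x,y$ we have $|\rho(x)-\rho(y)|\le2$ and $\rho(y)\ge\rho(x)/3$. Therefore
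$$|f(y)-f(x)|\le6/\rho(x).\tag{5}$$
Give the edge from $x$ to $x+e_1$ weight $f(x)$, and its reverse weight $-f(x)$. Give all other edges weight $0$. Let $I(\gamma)$ be the total weight of a lattice path $\gamma$.

*Claim. If $\gamma$ is closed and one coordinate is constant along it, then $|I(\gamma)|\le6\operatorname{length}(\gamma)$.*

If $x_1$ is constant, then $I(\gamma)=0$. If $x_3$ is constant, put $\psi(x)=(x_1-x_3)f(x)$. Then
$$\psi(x+e_1)-\psi(x)=f(x)+(x_1+1-x_3)\big(f(x+e_1)-f(x)\big),$$
$$\psi(x+e_2)-\psi(x)=(x_1-x_3)\big(f(x+e_2)-f(x)\big).$$
By (5), the weight of each edge of $\gamma$ differs from the increment of $\psi$ by at most $6$. These increments sum to zero. The case of constant $x_2$ is symmetric, and the claim follows.

Let words trace lattice paths from the origin by $a_i\mapsto e_i$ and $b_{ij}\mapsto-e_i$. A nonempty word that is trivial in $M$ contains a nonempty subword that lies in one free factor and is trivial there. This subword traces a closed path as in the claim, and deleting it does not move the rest of the path. By induction,
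$$|I(v)|\le6\operatorname{length}(v)\quad\text{for every word $v$ that is trivial in $M$.}\tag{6}$$

Let $w\in F\cap H$ be a product of $k$ generators $(u_j,v_j)\in T^{\pm1}$, where the coordinates of each generator are written as fixed words. Put $u=u_1\cdots u_k$ and $v=v_1\cdots v_k$. Free reduction preserves $I$, so $I(u)=I(w)$. Also $I(v)=O(k)$ by (6).

The paths of $u$ and $v$ meet after each generator, because $\phi(u_j)=-\phi(v_j)$. So $I(u)-I(v)$ is the total weight of $k$ closed paths of bounded length. Each of these has weight $O(1)$, since $f$ varies boundedly on it by (5), and it has equally many positive and negative $e_1$-steps. We conclude that
$$|I(w)|=O(|w|_T).$$

The element $w_n=(a_1a_2a_3)^na_3^{-n}a_2^{-n}a_1^{-n}$ lies in $F\cap H$ and has length at most $6n$. Its weight is
$$I(w_n)=\sum_{j=0}^{n-1}\big(f(j,j,j)-f(j,0,0)\big)=-\sum_{j=0}^{n-1}\log(1+2j).$$
Hence $\operatorname{Dist}\succeq n\log n$. Together with the upper bound, this gives $\operatorname{Dist}\simeq n\log n$. ∎
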